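\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\def\eps{\epsilon}
\def\as{\alpha_s}
\def\R{\mathbb{R}}

\title{\bf Positive parameter integrals and sector decomposition\\
for $e^+e^-\to$\,jets at any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every unitarity cut of a massless two-point diagram is written as a Feynman
parameter integral whose polynomials have only positive coefficients. The
formula holds for any number of cut lines and any number of loops on either side
of the cut. A sum over spanning trees takes the place of the Gram determinant,
and no square roots occur. Real and virtual singularities can therefore be
isolated together, by a sector decomposition which always terminates and needs no
contour deformation. A measurement function enters as a Gaussian average over
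four-dimensional events. The subtracted integrals are proved to converge for all
diagrams if the observable is smooth, and for all diagrams with at most
logarithmic divergences if it is a jet rate. Exact results for the ladder diagram
serve as a check.
\end{abstract}

\section{Introduction}

Jet rates, event shapes and energy correlations in $e^+e^-$ annihilation are among
the cleanest probes of QCD, and a future lepton collider will demand predictions
for them at very high orders. Three-jet production has long been known at
next-to-next-to-leading order (NNLO)\cite{3jet}. The frontier now lies at four jets
at NNLO\cite{4jet} and two jets at N$^3$LO\cite{2jet}. Inclusive cut integrals are
known for four-loop propagators, that is, for up to five partons\cite{GMP,MP}.

A main obstacle at each new order is the overlap of the soft and collinear
singularities of loop and phase space integrals. Three strategies are relevant here:
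\begin{enumerate}
\item Subtraction terms can be designed from the infrared limits and integrated
analytically, as in \cite{4jet,2jet}. This gives efficient programs, but every
order requires a new construction. A geometric scheme for real radiation
was proposed in \cite{Herzog}.
\item The cuts of a diagram can be combined in momentum space before integration.
Local Unitarity\cite{LU} does this at any order. It does not give the Laurent
series of an individual cut, and threshold singularities need separate treatment.
\item Sector decomposition\cite{Hepp,BH,AMP} extracts the poles algorithmically.
Its process-independent version\cite{Czakon} is formulated at NNLO, where
it uses momenta in up to six dimensions.
\end{enumerate}

Heinrich\cite{Heinrich} applied the third strategy to $\gamma^*\to5$ partons,
checked the cancellation of poles numerically for a ladder diagram, and included a
jet algorithm. That method needs different phase space parametrisations for
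different denominators, and nonlinear transformations to deal with square roots
which come from the Gram determinant (see also \cite{review}). Euclidean loop
integrals have neither problem, because their Symanzik polynomials have positive
coefficients. This positivity underlies geometric sector decomposition\cite{BW,KU},
tropical sampling\cite{Borinsky} and tropical subtraction\cite{Salvatori}. The
Feynman parameter representations of general cuts known to us do not share it:
their parameters run over the whole real line\cite{Chen}, or their domain
is bounded by the zeros of a polynomial\cite{Britto}.

In this paper we derive a positive representation for all massless cuts in
annihilation kinematics. We then use it to extend the method of \cite{Heinrich} to
every multiplicity, topology and loop order. Several ingredients are familiar.
Transverse integrals are Gaussian in light-cone perturbation theory\cite{LC}, and
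massless decay integrals are real up to an overall phase\cite{MP}. Gaussian averages
of a kernel at fixed Feynman parameters were used for convergent Euclidean
integrals in \cite{BF}, and our sectors are those of \cite{KU}. What is new, to our
knowledge, is the representation itself (Result~1) and the subtraction theorem for
differential real--virtual contributions (Result~2).

Section 2 gives the representation and tests it on the ladder diagram.
Measurement functions are treated in section 3, and section 4 concludes.
The phase space is derived in appendix A, and appendix B contains the convergence
proofs. All results are analytic.

\section{Parametric Representation of Cut Diagrams}

We use $D=4-2\eps$, $d=D-2$ and $h=d/2=1-\eps$. The momentum $q$ decays into $N$
massless momenta $p_i$, with
\[
d\Phi_N=(2\pi)^{N-D(N-1)}\,\delta^D\Bigl(q-\sum_ip_i\Bigr)
\prod_i d^Dp_i\,\delta^+(p_i^2)\;.
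\]
We write $s_{ij}=2p_i\cdot p_j$, and $s_I=\sum_{i<j\in I}s_{ij}$ for a set $I$ of partons.

\subsection{The amplitudes on both sides of the cut}

A cut divides a diagram into connected graphs $A$ and $B$. Each has $N$ legs and a
root vertex where $q$ enters. We use propagators $(-k_e^2-i0)^{-\nu_e}$ and the
measure $d^Dk/(i\pi^{D/2})$ for each loop. If $A$ has $L_A$ loops, let
$\omega_A=\sum_{e\in A}\nu_e-L_AD/2$, and let $U_A(a)$ be its first Symanzik polynomial.

In a spanning two-forest, the tree without the root carries some set $I$ of legs.
The squared momentum flowing into it is $s_I\ge0$. The second Symanzik polynomial
is therefore $-\sum_{i<j}s_{ij}V^A_{ij}$, with
\[
V^A_{ij}=\sum_F\prod_{e\notin F}a_e\;,
\]
where $F$ runs over the two-forests which separate both $i$ and $j$ from the root.
The overall minus sign only produces a phase, and the usual parametric formula becomes
\begin{equation}
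{\cal A}=e^{i\pi\omega_A}\int_0^\infty\prod_{e\in A}
\frac{da_e\,a_e^{\nu_e-1}}{\Gamma(\nu_e)}\;U_A^{-D/2}
\exp\Bigl(-\sum_{i<j}s_{ij}V^A_{ij}/U_A\Bigr)\;.
\label{amp}
\end{equation}
This includes non-planar graphs and trees. The conjugate amplitude
$\bar{\cal B}$ has the opposite $i0$ and the phase $e^{-i\pi\omega_B}$.
Scaleless graphs, for which (\ref{amp}) converges nowhere, are set to zero as usual.
The cut integral is
\[
{\cal I}=\int d\Phi_N\,{\cal A}\,\bar{\cal B}\qquad\mbox{at }q^2=1\;.
\]

\subsection{Combining loop and phase space integrations}

Assign a variable $x_i>0$ to each cut line and define
\begin{equation}
X=\sum_ix_i\;,\qquad U=U_AU_B\;,\qquad
g_{ij}=1+\frac{V^A_{ij}}{U_A}+\frac{V^B_{ij}}{U_B}\;,\qquad
c_{ij}=x_ix_j\,g_{ij}\;.
\end{equation}
Further, let
\begin{equation}
K=\sum_T\prod_{ij\in T}c_{ij}\;,
\label{K}
\end{equation}
where $T$ runs over all trees with vertex set $\{1,\dots,N\}$. Then $U^{N-1}K$ is a
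polynomial in $x$ and $a$ with positive integer coefficients.

\begin{result}
For any $N\ge2$ and any graphs $A$, $B$ which are not scaleless,
\begin{equation}
{\cal I}=e^{i\pi(\omega_A-\omega_B)}\frac{C_N}{\Gamma(\omega)}
\int_0^\infty\prod_e\frac{da_e\,a_e^{\nu_e-1}}{\Gamma(\nu_e)}
\prod_{i=1}^Ndx_i\,x_i^{d-1}\;\frac{\delta(1-X)}{U^{D/2}\,K^{d/2}}\;,
\label{main}
\end{equation}
where $C_N=2\pi(4\pi)^{-(N-1)D/2}$ and $\omega=(N-1)h-\omega_A-\omega_B$.
Both sides converge absolutely on a non-empty open set of $(\nu,D)$,
from which they are continued analytically.
\end{result}

The proof is given in appendix A.1. It rests on the fact that each $s_{ij}$ is a
positive quadratic form in the transverse momenta once the light-cone fractions
$x_i$ are fixed. By homogeneity, $\delta(1-X)$ may be replaced by
$\delta(1-x_N)X^{-d}$. The integration region is then a positive orthant, inside
which none of the polynomials vanishes.

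For a tree-level integrand $\prod_Is_I^{-\nu_I}$, one has $U=1$ and
$g_{ij}=1+\sum_{I\ni i,j}a_I$. For example, $N=3$ with denominators $s_{13}$ and
$s_{23}$ gives
\[
K=x_1x_2x_3\,\bigl[x_1(1+a_{13})+x_2(1+a_{23})+x_3(1+a_{13})(1+a_{23})\bigr]\;.
\]
An interference of two trees needs at most $3N-5$ variables, whereas the number of
independent invariants is $N(N-1)/2-1$.

Eq.~(\ref{main}) also gives an exact power counting rule. An integral
$\int_{\R_+^r}y^\mu P(y)^{-h}\prod dy/y$ with positive coefficients in $P$ converges
if and only if $\mu/h$ is interior to the Newton polytope of $P$\cite{NP,Borinsky}.
Hence, for $d>N$, $\nu_I>0$ and $\omega>0$, the integral
$\int d\Phi_N\prod s_I^{-\nu_I}$ converges if and only if $(2,\dots,2;\nu_I/h)$ is
interior to the Newton polytope of $X^2K$ at $x_N=1$.

A Lorentz invariant numerator becomes, after the loop integrations, a polynomial in
$s_{ij}$, $a_e$, $1/U_A$, $1/U_B$ and $D$. In (\ref{main}), each factor $s_{ij}$ acts as
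$-\partial/\partial g_{ij}$ on $K^{-d/2}$, and $\omega$ increases by half the mass
dimension of the numerator.

\subsection{Cancellation of divergences for the ladder diagram}

Let $P_k=p_1+\dots+p_k$ and $s_k=P_k^2$. For these invariants $K$ factorises, and
appendix A.2 gives
\begin{equation}
\int d\Phi_N\prod_{k=2}^{N-1}s_k^{-\nu_k}
=C_N\frac{\Gamma(h)^{N-1}}{\Gamma(2h)}\prod_{k=2}^{N-1}
\frac{\Gamma((k-1)h-\sigma_k)}{\Gamma((k+1)h-\sigma_k)}\;,\qquad
\sigma_k=\nu_2+\dots+\nu_k\;.
\label{chain}
\end{equation}
For $\nu_k=0$ this is the phase space volume. For $N=4$, $\nu_2=0$ and $\nu_3=\eps$,
the ratio to the volume is $\Gamma(4h)\Gamma(3h-1)/[\Gamma(2h)\Gamma(5h-1)]$. This
agrees with the one-loop four-particle cut in eq.~(3.4) of \cite{MP}.

In the ladder diagram of \cite{Heinrich}, $n=N-2$ gluons are attached to one quark
line in Feynman gauge. Start from the spin sum $\gamma\cdot v_1$ with $v_1=p_1$.
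Each gluon supplies a factor $d\,g_s^2C_F/s_k$ and replaces $v_{k-1}$ by
$v_k=2(P_k\cdot v_{k-1})P_k/s_k-v_{k-1}$. The final trace is proportional to
$2p_N\cdot v_{N-1}$. Averaging over the decay of $P_k$ projects $v_k$ onto $P_k$.
Since $2P_k\cdot P_{k-1}=s_k+s_{k-1}$, the $N$-particle cut is
\[
\frac{T_{1\to N}}{T_{1\to2}}=\frac{(h\,g_s^2C_F)^n}{\Phi_2}\int d\Phi_N\,
(1-s_{N-1})\prod_{k=2}^{N-1}\frac{s_k+s_{k-1}}{s_k^2}
\equiv\Bigl(\frac{C_F\as}{4\pi}\Bigr)^n\tau_n\;.
\]
As in \cite{Heinrich} we take $\as=\Gamma(1+\eps)(4\pi)^\eps g_s^2/(4\pi)$, at
$\mu^2=q^2=1$. Each factor $s_k/s_{k+1}$ lowers only $\sigma_k$, so (\ref{chain}) yields
\begin{equation}
\tau_n=\frac{(-1)^n}{n!\,\eps^n}
\Bigl[\frac{\Gamma(2-\eps)}{\Gamma(1+\eps)}\Bigr]^n
\frac{\Gamma(2-\eps)\,\Gamma(2-2\eps)}{\Gamma(2-(n+1)\eps)\,\Gamma(2-(n+2)\eps)}
\prod_{j=3}^{n+2}\frac{2}{2-j\eps}\;.
\end{equation}
The ladder can also be solved by iterating one-loop insertions, and we use it only
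as a check. For five partons,
\begin{equation}
-\tau_3=\frac1{6\eps^3}+\frac3{2\eps^2}
+\frac1\eps\Bigl(\frac{253}{24}-\frac{\pi^2}2\Bigr)
+\frac{1577}{24}-\frac{9\pi^2}2-\frac{29\,\zeta(3)}3+{\cal O}(\eps)\;.
\label{t5}
\end{equation}
The pole coefficients $0.16667$, $1.5$ and $5.6069$ agree with the Monte Carlo values
$0.16662$, $1.4993$ and $5.5959$ of \cite{Heinrich} within their 1\% precision. With the
renormalisation constants given there, the other cuts contribute
\[
\frac{\tau_2}\eps+\Bigl(\frac1{2\eps^2}-\frac1{4\eps}\Bigr)\tau_1
+\frac1{6\eps^3}-\frac1{4\eps^2}+\frac1{6\eps}
=\frac1{6\eps^3}+\frac3{2\eps^2}
+\frac1\eps\Bigl(\frac{253}{24}-\frac{\pi^2}2\Bigr)+{\cal O}(1)\;,
\]
which cancels the poles of $\tau_3$ exactly.

\section{Sector Decomposition with a Measurement Function}

\subsection{Four-dimensional events}

Let $O$ be a bounded measurable function of $N$ massless four-momenta, invariant under
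Lorentz transformations and common rescalings. In components $(p^+,p^-,p_\perp)$, with
$p^2=p^+p^--p_\perp^2$, write
\begin{equation}
p_i=x_i\,(1,z_i^2,z_i)\;,\qquad \hat p_i=x_i\,(1,\zeta_i^2,\zeta_i)\;,
\label{proj}
\end{equation}
where $z_i\in\R^d$ and $\zeta_i\in\R^2$ consists of its first two components.
The map $p\mapsto\hat p$ is linear on each light ray, does not increase $p^\pm$, and
fixes four-dimensional momenta. It therefore preserves the soft and collinear
identities of an infrared safe observable. We define
${\cal I}[O]=\int d\Phi_N\,{\cal A}\bar{\cal B}\,O(\hat p)$. For smooth $O$, the
conventional prescription with $D$-dimensional momenta is also covered (appendix B.1).

The extra transverse dimensions can now be integrated exactly. As shown in
appendix A.1, ${\cal I}[O]$ is given by (\ref{main}) with the replacement
\begin{equation}
K^{-d/2}\;\longrightarrow\;K^{\eps}\int\prod_{i<N}\frac{d^2\zeta_i}{\pi}\,
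\exp\Bigl(-\sum_{i<j}c_{ij}(\zeta_i-\zeta_j)^2\Bigr)\,O(\hat p)\;,\qquad\zeta_N=0\;.
\label{diff}
\end{equation}
A numerator factor $s_{ij}$ becomes $\hat s_{ij}-\partial/\partial g_{ij}$. Here
$\hat s_{ij}=x_ix_j(\zeta_i-\zeta_j)^2$, and the derivative acts on $K^\eps$ only.

Put $u_0=\sum_{i<j}\hat s_{ij}$ and $u_i=\sum_{j\ne i}\hat s_{ij}$. In the rest frame
of the event, the energy fractions and angles are
\begin{equation}
\frac{2E_i}{\sqrt{u_0}}=\frac{u_i}{u_0}\in[0,1]\;,\qquad
\frac{1-\cos\theta_{ij}}2=\frac{u_0\,\hat s_{ij}}{u_iu_j}\in[0,1]\;.
\label{obs}
\end{equation}
We consider two classes of measurement functions:
\begin{enumerate}
\item $O$ is {\em smooth} if it is a $C^\infty$ function of the variables (\ref{obs}),
up to the boundary. Examples are smooth functions of the $C$-parameter, and
multi-point energy correlators with smooth angular weights.
\item $O$ is {\em jet-like} if it is semialgebraic (defined by finitely many polynomial
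equations and inequalities) and infrared safe in the following sense. {\em Reduce} an
event by dropping vanishing momenta and adding parallel ones. For each $m\ge2$ there
must be an invariant null set $Z_m$ of $m$-particle events, such that $O$ is continuous at
every event which reduces to an $m$-particle event outside $Z_m$.
\end{enumerate}
Jet rates in the JADE algorithm, with $y_{IJ}=(p_I+p_J)^2/q^2$ and
$0<y^{\rm cut}<1$, are jet-like. Close to a soft or collinear configuration, the
unresolved partons are clustered first. The later steps are locally constant unless
two distances coincide or one equals $y^{\rm cut}$, and these conditions define $Z_m$.

In the smooth case we also insert, for $i=0,\dots,N$, the identities
\begin{equation}
1=\frac1{\Gamma(b)}\int_0^\infty\frac{d\gamma_i}{\gamma_i}\,
(\gamma_iu_i)^b\,e^{-\gamma_iu_i}\;,
\label{gamma}
\end{equation}
with an integer $b\ge1$ to be fixed later. They will control the denominators in
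(\ref{obs}). In the exponent of (\ref{diff}) they change $c_{ij}$ to
$\hat c_{ij}=x_ix_j(g_{ij}+\gamma_0+\gamma_i+\gamma_j)$. In the jet-like case we set
$\hat c_{ij}=c_{ij}$.

Let $Q=\sum_{i<j}\hat c_{ij}(\zeta_i-\zeta_j)^2$, and let $\hat K$ be (\ref{K})
evaluated at $\hat c$. Averages with weight $e^{-Q}$ satisfy
$\langle\hat s_{ij}\rangle=x_ix_j\,\partial\ln\hat K/\partial\hat c_{ij}$. Thus all of
\begin{equation}
X,\quad U_A,\quad U_B,\quad K,\quad\hat K,\quad\hat c_{ij},\quad
\langle\hat s_{ij}\rangle,\quad\langle u_i\rangle
\label{list}
\end{equation}
are ratios of polynomials with positive coefficients.

\subsection{Construction of the sectors}

Set $x_N=1$ and let $y\in\R_+^r$ collect the remaining variables $x$, $a$ and $\gamma$.
Following \cite{KU}, divide the space of $\ln y$ into simplicial cones, on each of
which one monomial dominates every numerator and denominator in (\ref{list}). This
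is a triangulation of the common refinement of their normal fans, so it has
finitely many cones. For a cone with generators $\rho_j$, chosen to have even integer
entries, substitute $y=\prod_jt_j^{-\rho_j}$ with $t\in(0,1]^r$.

Each function $f$ in (\ref{list}) is now a monomial $[f]$ with even exponents, times a
{\em unit}. By a unit we mean a function which is analytic and strictly positive on the
closed cube. We will repeatedly use that a Laurent polynomial which is bounded on
$(0,1]^r$ contains no negative powers.

The positive terms of $\hat K/[\hat K]$ are bounded, and their sum does not vanish at
$t=0$. Hence some tree $T$ has $\prod_{\ell\in T}[\hat c_\ell]=[\hat K]$. For each of
its links $\ell=ij$ we substitute
\begin{equation}
\zeta_i-\zeta_j=\xi_\ell/\sqrt{[\hat c_\ell]}\;,\qquad\xi_\ell\in\R^2\;.
\label{xi}
\end{equation}
Now take any pair $ij$ and a link $\ell$ on the path from $i$ to $j$ in $T$.
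Exchanging $\ell$ for $ij$ gives another tree, so $\hat c_{ij}/\hat c_\ell$ is bounded.
It follows that $Q$ is analytic on the closed cube and that
\begin{equation}
C^{-1}|\xi|^2\le Q(t,\xi)\le C|\xi|^2\;.
\label{Qbound}
\end{equation}
Here and below, $C$ denotes positive constants independent of $t$ and $\xi$.

Write $\hat s_{ij}=m_{ij}Q_{ij}$ and $u_i=m_iQ_i$, with the monomials
$m_{ij}=[\langle\hat s_{ij}\rangle]$ and $m_i=[\langle u_i\rangle]$. The $Q_{ij}$ and
$Q_i$ are positive semidefinite quadratic forms in $\xi$ whose averages are units. By
(\ref{Qbound}), their traces are bounded above and away from zero. They are therefore
polynomials in $t$, and for no $t\in[0,1]^r$ do they vanish identically in $\xi$.

Finally, choose $i_0$ with $x_{i_0}=[X]$. Up to a Lorentz transformation and a
rescaling, the event $\hat p$ is
\begin{equation}
\tilde p_i=\bigl(\tilde x_i,\;w_i^2,\;\sqrt{\tilde x_i}\,w_i\bigr)\;,\qquad
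\tilde x_i=\frac{x_i}{x_{i_0}}\;,\qquad
w_i=\sqrt{\frac{x_ix_{i_0}}{m_0}}\,(\zeta_i-\zeta_{i_0})\;.
\label{event}
\end{equation}
Since $\tilde x_i$ is bounded and $w_i^2=\hat s_{ii_0}/m_0\le Q_0$, these momenta are
polynomials in $(t,\xi)$. Their total invariant mass squared is $Q_0$.

\subsection{Subtraction of the poles}

Apart from the phase and the $\Gamma$ functions in (\ref{main}), each sector contributes
\begin{equation}
\int_0^1\prod_{j=1}^rdt_j\,t_j^{\lambda_j-1}\int d^{2N-2}\xi\;f(t,\xi)\;,\qquad
f=H(t,\xi)\,e^{-Q}\,O(\tilde p(t,\xi))\;.
\label{sector}
\end{equation}
The function $H$ is polynomial in $\xi$, analytic on the closed cube and entire in
$(\nu,\eps)$. All overall powers of $t_j$, including those from the numerator, have been
put into the $\lambda_j$, which are affine functions of $(\nu,\eps)$. At the physical
point, with integer indices and $\eps=0$, they take integer values $\lambda_j^0$. We
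call the integrand {\em logarithmic} if $\lambda_j^0\ge0$ in all sectors. This can be
checked without performing any integration.

The poles are extracted by applying, in each variable,
\begin{equation}
\int_0^1dt\,t^{\lambda-1}f(t)=\sum_{l<M}\frac{f^{(l)}(0)}{l!\,(\lambda+l)}
+\int_0^1dt\,t^{\lambda-1}\Bigl[f(t)-\sum_{l<M}\frac{t^l}{l!}f^{(l)}(0)\Bigr]\;.
\label{sub}
\end{equation}

\begin{result}
Consider a massless cut diagram with any number of legs and loops and any Lorentz
invariant polynomial numerator. Assume either that $O$ is smooth, or that $O$ is
jet-like and the integrand is logarithmic. Then (\ref{sector}) and (\ref{sub}) express
${\cal I}[O]$ as a finite sum of explicit pole factors times integrals over unit cubes
and $\R^{2N-2}$. Near the physical point these integrals converge absolutely, and they
can be expanded under the integral sign to any order in $\eps$ and in the indices.
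\end{result}

The orders $M_j$ and the proof of convergence are given in appendices B.1 and B.2.
Logarithmic integrands include the ladder and the complete tree-level
matrix element for $\gamma^*\to N$ partons (appendix B.3).

None of the denominators $\lambda_j+l$ vanishes identically, because
$\mathrm{Re}\,\lambda_j>0$ in the initial domain of appendix A.1. For a scalar term
this follows from convergence at $O=1$, since the $\xi$ integral is then positive on
the closed cube for real parameters. Factors $s_{ij}$ cannot lower an exponent. Indeed
$\hat s_{ij}\le Q$, and the $g$-derivatives of $K^\eps$ are bounded by $C|K^\eps|$,
because $g_{ij}\ge1$ and $K$ has positive coefficients.

At tree level the initial domain contains the physical indices at large $d$, so $\eps$
alone regulates every sector. With loops, a denominator may vanish for all $\eps$ at
the physical indices. In that case one keeps the indices as analytic regulators and
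expands in them first.

\section{Conclusions and Outlook}

We have shown that massless cuts in annihilation kinematics are integrals of powers of
polynomials with positive coefficients, just like Euclidean loop integrals. One formula,
eq.~(\ref{main}), covers all multiplicities, topologies and loop orders. It removes
the special parametrisations and square roots of \cite{Heinrich}. It also treats real
and virtual singularities in the same sectors, and the events passed to the
measurement function stay four-dimensional at every order.

The results have limits. We obtain the Laurent series of each cut, but we do not give
a new proof of the Kinoshita--Lee--Nauenberg cancellation among cuts. As in other
schemes, that cancellation is what makes the physical sum insensitive to the extension
of $O$ to $D$ dimensions. Discontinuous observables are not covered for diagrams with
power divergences. The method has not been implemented, and we make no claim about the
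number of sectors or about its speed compared with existing programs.

Tools for positive Euler integrals\cite{KU,Borinsky,Salvatori} can now be applied
directly to phase space integrals. A natural first target is the set of cuts of
five-loop propagators.

\appendix
\section{Massless $N$-parton Phase Space}

\subsection{Derivation of Result 1}

In the variables (\ref{proj}),
\[
d^Dp_i\,\delta^+(p_i^2)=\tfrac12\,x_i^{d-1}dx_i\,d^dz_i\;,\qquad
s_{ij}=x_ix_j(z_i-z_j)^2\;.
\]
For $q=(1,q^2,0)$, momentum conservation reads
\[
\delta^D\Bigl(q-\sum p_i\Bigr)=2\,\delta(1-X)\,\delta^d\Bigl(\sum x_iz_i\Bigr)\,
\delta\Bigl(q^2-\sum_{i<j}s_{ij}\Bigr)\;.
\]
A common translation of the $z_i$ is a Lorentz transformation of both $p$ and $\hat p$.
For an integrand $F$ which is invariant under it, $\delta^d(\sum x_iz_i)$ may be replaced
by $\delta^d(z_N)$, with unit Jacobian at $X=1$. Collecting the constants,
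\begin{equation}
\int_0^\infty dq^2\int d\Phi_N\,F=C_N\int\prod_idx_i\,x_i^{d-1}\,\delta(1-X)
\int\prod_{i<N}\frac{d^dz_i}{\pi^{d/2}}\;F\Big|_{z_N=0}\;.
\label{ps}
\end{equation}

Take $F=e^{-q^2}{\cal A}\bar{\cal B}\,O(\hat p)$. The cut scales as $(q^2)^{\omega-1}$,
so the left side is $\Gamma(\omega)\,{\cal I}[O]$. On the right side, insert (\ref{amp})
and $q^2=\sum s_{ij}$. The three exponentials combine into
$\exp(-\sum c_{ij}(z_i-z_j)^2)$. The matrix of this quadratic form is the reduced
Laplacian of the complete graph with weights $c_{ij}$. By the matrix-tree theorem its
determinant is $K$, so each transverse dimension contributes $K^{-1/2}$. Integrating all
$d$ dimensions for $O=1$ gives (\ref{main}). Integrating only the $d-2=-2\eps$ extra
dimensions gives (\ref{diff}).

For real $d>N$, the dimensionally continued measure on the scalar products of the extra
components is positive. The same Gaussian formula then holds as the Wishart
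integral\cite{Muirhead}. For $O=1$ and real parameters all integrands are positive, so it
only remains to exhibit a domain of convergence.

The convergence conditions of (\ref{amp}) are strict homogeneous linear inequalities in
$(\nu,D)$, as one sees from its sector decomposition. They define an open cone. We can
thus choose a point $(\nu',D')$ at which (\ref{amp}) converges, together with the finitely
many integrals with shifted indices and dimensions produced by a numerator. Let
$\prod_e a_e^{n_e}$ be a monomial of $U_A$, and for $D\ge D'$ put
$\nu_e=\nu_e'+n_e(D-D')/2$. This leaves $\omega_A$ unchanged. It does not increase the
parametric integrand, because $\prod_ea_e^{n_e}\le U_A$. By monotonicity and homogeneity
in the $s_{ij}$,
\[
|{\cal A}|\le C\,(\min s_{ij})^{-\omega_A}\;.
\]
The same holds for $B$ and for the shifted terms. The phase space density of $s_{ij}$
behaves as $s_{ij}^{h-1}$ near zero. Hence for large $D$ all terms converge and have
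$\omega>0$. Varying $\nu'$ and $D$ gives an open set, and on it Fubini's theorem justifies
the steps above for every bounded $O$.

\subsection{Nested invariants}

Suppose that the sets $I$ are the internal nodes $v$ of a binary tree whose leaves are
the partons, and set $a_{\rm root}=1$. Let $x_v=\sum_{i\in v}x_i$ and
$z_v=\sum_{i\in v}x_iz_i/x_v$, and call the children of a node $v'$ and $v''$. Then
\[
s_I=x_I\sum_{v\subseteq I}\frac{x_{v'}x_{v''}}{x_v}\,(z_{v'}-z_{v''})^2\;.
\]
The differences $z_{v'}-z_{v''}$ are coordinates with unit Jacobian, and they diagonalise
$\sum_Ia_Is_I$. At $X=1$ this gives
\begin{equation}
K=\prod_ix_i\;\prod_v\Bigl(\sum_{I\supseteq v}a_Ix_I\Bigr)\;.
\label{fact}
\end{equation}

For the chain of section 2.3, substitute $\beta_k=a_k(x_1+\dots+x_k)$, so that
$K=\prod_ix_i\prod_{k=2}^{N-1}(1+\beta_k+\dots+\beta_{N-1})$. With $\sigma_1=0$, the
integrals over $\beta_2,\beta_3,\dots$ and over $x$ give, respectively,
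\[
\prod_{k=2}^{N-1}\frac{\Gamma((k-1)h-\sigma_k)}{\Gamma((k-1)h-\sigma_{k-1})}
\qquad\mbox{and}\qquad
\prod_{k=1}^{N-1}\frac{\Gamma(h)\,\Gamma(kh-\sigma_k)}{\Gamma((k+1)h-\sigma_k)}\;.
\]
Multiplying by $C_N/\Gamma((N-1)h-\sigma_{N-1})$ yields (\ref{chain}).

\section{Convergence of the Subtracted Integrals}

\subsection{Smooth measurement functions}

The sectors do not depend on the power $b$ in (\ref{gamma}). Since $\gamma_iu_i\le Q$,
the monomials $\gamma_im_i$ are bounded, so raising $b$ does not lower any $\lambda_j$.
Compute $M_j=\max(0,1-\lambda_j^0)$ at $b=1$, put $M=\sum_jM_j$, and then choose
$b=2M+2$. The function $H$ contains the factor $\Pi^b$, where $\Pi=\prod_{i=0}^NQ_i$.

The arguments (\ref{obs}) of $O$ are
\[
\frac{m_i}{m_0}\,\frac{Q_i}{Q_0}\qquad\mbox{and}\qquad
\frac{m_0m_{ij}}{m_im_j}\,\frac{Q_0Q_{ij}}{Q_iQ_j}\;.
\]
By Wick's theorem, the Gaussian average of a product of two positive semidefinite forms
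lies between one and three times the product of their averages. Averaging the
inequalities $u_i\le u_0$ and $u_0\hat s_{ij}\le u_iu_j$ thus shows that both monomial
prefactors are bounded. Each argument of $O$ is therefore a polynomial in $(t,\xi)$
divided by $\Pi$.

Each derivative of $O$ then costs at most two powers of $\Pi$. All derivatives of
$\Pi^bO$ of order at most $M$ are consequently bounded by $C(1+|\xi|)^{C}\,\Pi^2$. Hence
$\Pi^bO$, extended by zero where $\Pi=0$, is of class $C^M$ in $(t,\xi)$. By Taylor's
theorem and (\ref{Qbound}), the remainder in any set $S$ of variables is at most
\[
C\,e^{-|\xi|^2/C}\prod_{j\in S}t_j^{M_j}\;,
\]
locally uniformly in $(\nu,\eps)$. As $\lambda_j^0+M_j\ge1$, the subtracted integrands
have an integrable majorant in a complex neighbourhood of the physical point. This proves
Result~2 in the smooth case.

If $O$ is evaluated on $D$-dimensional invariants, apply (\ref{gamma}) and (\ref{xi}) to
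all $d$ components. The Bartlett decomposition\cite{Muirhead} replaces $\xi$ by a
triangular matrix of size $N-1$, whose diagonal entries $\xi_{jj}>0$ have weights
proportional to $\xi_{jj}^{d-j}/\Gamma(\frac{d-j+1}2)$. These entries are subtracted by
(\ref{sub}) as well. The same proof applies once their subtraction orders are included
in $M$.

\subsection{Jet-like measurement functions}

Take $M_j=1$ for all $j$. For $\theta\in[\frac12,1]^r$, let $t\theta$ be the componentwise
product and put $F_t(\theta,\xi)=O(\tilde p(t\theta,\xi))$, with $O=0$ where $Q_0=0$. Map
$\xi$ to the unit ball by $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$. Then $F_t$ is a bounded
semialgebraic family of functions on a bounded set $Y$. A polynomial times a Gaussian in
$\xi$ has a bounded density on $Y$.

\paragraph{Continuity.}
We first show that $t\mapsto F_t\in L^1(Y)$ is continuous on the closed cube. Fix $t^*$
and consider the event (\ref{event}) at $t^*\theta$. Let $P$ be the set of partons with
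$\tilde x_i\ne0$, and let $T_P$ be the smallest subtree of $T$ which contains $P$.

The coefficient of $\xi_\ell$ in $w_i$ is $\pm\sqrt{\tilde x_i}\,\mu_\ell$ if $\ell$ is on
the path from $i_0$ to $i$, and zero otherwise. Here
$\mu_\ell=x_{i_0}/\sqrt{m_0[c_\ell]}$. For $\ell\in T_P$ this monomial is regular at
$t^*$, since $\sqrt{\tilde x_i}\,\mu_\ell$ is a polynomial for some $i\in P$. Three facts follow.
\begin{enumerate}
\item Contracting the links of $T_P$ with $\mu_\ell=0$ groups $P$ into collinear
clusters. The contracted graph is a tree. The positions $w_i/\sqrt{\tilde x_i}$ of the
clusters not containing $i_0$ are therefore linearly independent combinations of the
$\xi_\ell$ with $\ell\in T_P$.
\item The partons outside $P$ are zero or parallel, with total momentum
$(0,\sum_{i\notin P}w_i^2,0)$. This does not involve the $\xi_\ell$ with $\ell\in T_P$. At
fixed $\theta$, its minus component is either identically zero or has a probability
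density, independently of the cluster positions.
\item The $\tilde x_i$ with $i\in P\setminus\{i_0\}$ are multiplicatively independent
monomials in $\theta$, because the sector map is invertible. So the ratios of the plus
momenta of the clusters have a joint density.
\end{enumerate}
These data parametrise all reduced events with the given number $m$ of particles, up to
Lorentz transformations and scale. Also $m\ge2$, since $Q_0\not\equiv0$. The reduced event
thus avoids $Z_m$ for almost all $(\theta,\xi)$. As $\tilde p$ is polynomial,
$F_t\to F_{t^*}$ almost everywhere, and hence in $L^1$.

\paragraph{H\"older continuity.}
Let $\eta(\delta)$ be the infimum of all $\eta>0$ such that, whenever $|t-t'|\le\delta$,
the set $\{|F_t-F_{t'}|>\eta\}\subset Y$ contains no ball of radius $\eta$. Uniform
continuity in $L^1$ implies $\eta(\delta)\to0$ as $\delta\to0$. By the Tarski--Seidenberg
theorem $\eta$ is semialgebraic, so its Puiseux expansion gives
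$\eta(\delta)\le C\delta^\alpha$ for some $0<\alpha\le1$\cite{BCR}.

A set containing no ball of radius $\eta$ lies within distance $\eta$ of its boundary.
In a semialgebraic family, that boundary is contained in the zero set of a non-zero
polynomial of bounded degree. Inside a fixed ball, the $\eta$-neighbourhood of such a zero
set has volume at most $C\eta$\cite{Wongkew}. Since $F$ is bounded,
\begin{equation}
\|F_t-F_{t'}\|_{L^1(Y)}\le C\,|t-t'|^\alpha\;.
\end{equation}
The factor $He^{-Q}$ is Lipschitz in $t$ with Gaussian decay in $\xi$. Hence the same
estimate holds for $f(t\theta,\xi)$ in $L^1(d\theta\,d\xi)$, locally uniformly in
$(\nu,\eps)$.

\paragraph{Integrability.}
A term produced by (\ref{sub}) is a mixed difference of $f$ in some set $S$ of variables,
with the other variables set to zero. Divide its domain into boxes
$t_j=2^{-n_j}\theta_j$, $n_j\ge0$. On each box, write the mixed difference as
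$2^{|S|-1}$ simple differences in the variable with the largest $n_j$. Its absolute
integral with measure $d\xi\prod_{j\in S}dt_j/t_j$ is then at most
$C\,2^{-\alpha\max n_j}$. The sum over boxes, weighted with $\prod_j|t_j^{\lambda_j}|$,
converges if all $\mathrm{Re}\,\lambda_j>-\alpha/r$. This convex domain contains the
initial domain. For a logarithmic integrand it also contains a neighbourhood of the
physical point, which completes the proof of Result~2.

\subsection{Tree-level QCD is logarithmic}

Let $|{\cal M}|^2$ be the tree-level matrix element for $\gamma^*\to N$ partons, summed
over all polarisations. With $y_v=x_{v'}/x_v$, we claim that in any even dimension
\begin{equation}
|{\cal M}|^2\le C\,(q^2)^2\sum_{\rm binary\ trees}\;\prod_v\frac1{s_v\,y_v(1-y_v)}\;,
\label{bound}
\end{equation}
where the product includes the root.

To see this, use the light-cone gauge vertices\cite{LC}, absorbing the plus momentum in
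each quark propagator into the adjacent vertices. If $\kappa_v$ is the relative transverse
momentum at $v$, then
\[
s_v=\frac{s_{v'}}{y_v}+\frac{s_{v''}}{1-y_v}+\frac{\kappa_v^2}{y_v(1-y_v)}\;.
\]
A cubic vertex is at most $C|\kappa_v|/[y_v(1-y_v)]$, so its square is at most
$Cs_v/[y_v(1-y_v)]$. This covers the transverse photon. By current conservation, the vertex
of the longitudinal photon may be taken proportional to $\sqrt{q^2y_v(1-y_v)}$, whose
square obeys the same bound. A quartic or instantaneous vertex with channel $v'$ is at most
$C/y_v$. Since $1/y_v\le s_v/s_{v'}$, it obeys the bound for two cubic vertices joined by a
propagator. Multiplying by the propagators proves (\ref{bound}).

The Feynman gauge ladder satisfies (\ref{bound}) too. The reflection defining $v_k$
preserves $P_k$ and the forward cone. By induction $v_k$ and $P_k-v_k$ lie in that cone,
so $0\le2p_N\cdot v_{N-1}\le q^2$.

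Now put $|{\cal M}|^2$ over the common denominator $\prod_Is_I^2$, and apply (\ref{xi}) to
all transverse components. At $X=1$, the exponents $\lambda_j^0$ are at least those of
\[
W=|{\cal M}|^2\,\prod_I(a_Is_I)^2\;\prod_ix_i^2\,/K\;.
\]
At fixed $\xi$, both $q^2$ and $a_Is_I$ are bounded, by (\ref{Qbound}). Since $K$ increases
with every $a_I$, eq.~(\ref{fact}) gives $K\ge\prod_ix_i\prod_va_vx_v$ for each binary
tree. Each term of (\ref{bound}) therefore contributes to $W$ at most a bounded factor times
\[
\prod_ix_i\;\prod_v\frac{x_v}{x_{v'}x_{v''}}=1\;.
\]
So $W$ is bounded in $t$ for every $\xi$ and every large even dimension of the matrix
element. It is a polynomial in that dimension and in the scalar products
$\xi_\ell\cdot\xi_{\ell'}$, so all its coefficients are bounded. Integrating over the extra
components preserves this, again by (\ref{Qbound}). Hence all $\lambda_j^0\ge0$.

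\end{document}
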